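\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\En}{\mathtt E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} {\sl #2}\par\smallskip\noindent}

\title{\bf Complex Arnol'd--Liouville maps\\ near arbitrary singularities}
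\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We estimate the analyticity radii of the action--angle variables of a real analytic Hamiltonian with one degree of freedom and external parameters, making no assumption on its equilibria. Around an orbit of period $T$, whose energy is at distance $\la$ from a finite set, the radii are at least of order $\la$ in the action, $\la/T$ in the parameters and $1/T$ in the angle. None of the three can be improved in general. For Morse potentials a refined formula gives back the radii of Biasco and Chierchia.

\smallskip\noindent
MSC2020 numbers: 37J35, 37J40, 70H08, 32B20\\
Key words: Action--angle variables. Separatrices. Degenerate equilibria. Analyticity radii.
\end{abstract}

\section{Introduction}

A Hamiltonian with one degree of freedom has action--angle variables around each regular closed orbit \cite{A}. If the Hamiltonian is real analytic, so are these variables, but their complex domain shrinks as the orbit approaches a critical level. To use averaging or KAM theory near such a level one has to know how fast it shrinks. In this paper we answer this question for arbitrary real analytic Hamiltonians depending on external actions $\hat p$.

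For non--degenerate saddles the subject goes back to Neishtadt's thesis \cite{N}; see also \cite{NO}. The most precise result we know is due to Biasco and Chierchia \cite[Theorem 4.1]{BC}. It concerns Hamiltonians $(1+\nu)p_1^2+G(\hat p,q_1)$, with $\nu$ small and $G$ close to a fixed Morse function with distinct critical values. At energy distance $\la$ from the separatrices, it gives radii of order
\begin{equation}\label{old}
\la|\log\la|\ \ \text{in all the actions},\qquad 1/|\log\la|\ \ \text{in the angle}.
\end{equation}
Its constants blow up when a critical point degenerates or two critical values meet.

This result is a basic tool in the singular KAM theory of \cite{BC2,BBCZ}, where the perturbation depends on the angles only. If the perturbation also depends on the actions, the averaged potential at a simple resonance varies with $\hat p$ at leading order. Both degeneracies then occur along hypersurfaces of parameters, and cannot be removed by a genericity assumption. Degenerate singularities have been studied from the point of view of symplectic classification, for instance in \cite{KM,MV}, but we know of no analogue of \eqref{old} for them.

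\smallskip
Our main results are Theorems \ref{tubes} and \ref{main}. Together they show that, for {\sl every} real analytic Hamiltonian and every value of $\hat p$, there is a set $\Sigma$ of boundedly many energies with the following property. Around an orbit of period $T$ and energy at distance $\la$ from $\Sigma$, the Arnol'd--Liouville map is holomorphic and injective with radii of order
\begin{equation}\label{new}
\la\ \ \text{in the action},\qquad \la/T\ \ \text{in the parameters},\qquad 1/T\ \ \text{in the angle}.
\end{equation}
No normal form, non--degeneracy or smallness is assumed, and the constants do not depend on $\hat p$. They can be made to depend only on the norm and the domain of the Hamiltonian, if one discards a set of energies of measure $O(\la|\log\la|^{14})$. For Hamiltonians of mechanical type (Theorem \ref{mech}) they are uniform without this loss, $\Sigma$ consists of the complex critical values of the potential, and \eqref{old} is a special case.

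In \S~\ref{opt} we prove that the three radii in \eqref{new} are optimal, for every order of degeneracy of the potential. The first radius in \eqref{old} is comparable to the distance in action from the separatrix, which is about $\la T$, and one might expect this to be the general rule. It is not. When an orbit slows down at two degenerate points, the fraction of the period spent at each varies quickly with the energy, and this costs exactly a factor $T$. We also show that \eqref{old} fails without the assumption of distinct critical values.

\smallskip
The proofs use no local normal forms. We continue the real orbit to complex energies and add up the changes of the transit times along it. In the general case the continuation relies on the subanalytic preparation theorem \cite{LR,CM}; subanalytic geometry has been applied to integrable systems, for other purposes, in \cite{CJ}. For the uniform version we borrow from Yomdin \cite{Y} and Binyamini--Novikov \cite{BN} the idea of combining polynomial approximation with bounds on the valency of algebraic functions. We do not extend the logarithmic representation of the actions in \cite[Theorem 3.1]{BC}, which is specific to non--degenerate saddles, and we do not discuss twist conditions.

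\section{1D analytic Hamiltonians and tubes}

For $A\subset\R^k$ let $A_r$ be its complex $r$--neighborhood. Let $\T=\R/2\pi\Z$, and let $\T^k_s$ be the complex torus $\{|\Im q_j|<s\}$. Let $n\ge1$, let $\hat D\subset\R^{n-1}$ be a bounded domain, and write $D_r:=(-R,R)_r\times\hat D_r$. Throughout, $H(p,q_1)$, with $p=(p_1,\hat p)$, is holomorphic on $D_r\times\T_r$ and real for real arguments, and
\begin{equation}\label{class}
1/\kappa\le r\le1,\qquad R\le\kappa,\qquad \sup|H|\le\kappa,\qquad \sup|\partial_{\hat p}H|\le\mu\le\kappa .
\end{equation}
Every Hamiltonian which is real analytic near a compact cylinder satisfies \eqref{class} for some $r$, $\kappa$ and $\mu>0$.

We fix $\hat p^0\in\hat D$ and set $x=(p_1,q_1)$, $h=H(\cdot,\hat p^0)$, $X=(-\partial_{q_1}h,\partial_{p_1}h)$. An {\sl orbit} is a non--constant real periodic solution $\g$ of $\dot x=X(x)$ contained in $\{|p_1|<R\}$. Its energy is $E$ and its minimal period is $T$.

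\begin{definition}\label{std}
$H$ is in {\sl standard form of order} $m\ge2$ if $H=(1+\nu(p,q_1))p_1^2+G(\hat p,q_1)$ and, on the real domain,
\[
\partial^2_{p_1}H\ge1/\kappa,\qquad \sum_{j=1}^m|\partial^j_{q_1}G|\ge1/\kappa .
\]
We set $\alpha:=\frac12-\frac1m$.
\end{definition}

\begin{remark}\label{scale}
(i) By Montel's theorem, any potential whose oscillation in $q_1$ is at least $1/\kappa$ satisfies the second condition, for an $m$ and a new $\kappa$ depending only on $\kappa$.

(ii) Take a Hamiltonian as in \cite[Theorem 4.1]{BC}, with potential of size $\epsilon$. Divide the energy by $\epsilon$ and the actions by $\sqrt\epsilon$, and restrict to $|p_1|<4$, a region containing all the separatrices. The result is in standard form of order $2$, with $\mu$ of the order of the constant $\mu_{\rm o}$ of \cite{BC}.
\end{remark}

\begin{notation}
The constants $c$, $C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $n$ and $\kappa$, and on $m$ for standard forms. The only exception is Theorem \ref{tubes}--(i), where they depend on $H$. They never depend on $\hat p^0$, $\g$, $\la$ or $\mu$.
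\end{notation}

Every orbit has $T\gtrsim1$. Indeed, if $\g$ is not contractible then $2\pi\le T\max|X|$. If it is contractible then $\dot\g$ has zero mean, so $\max|\dot\g|\le T\max|\ddot\g|\lesssim T\max|\dot\g|$.

\begin{definition}\label{tube}
Let $w:\R/T\Z\to(0,1]$ be continuous. A {\sl tube of width $w$} around $\g$ is a continuous map $\psi(t,e)$, defined for $t\in\R/T\Z$ and complex $|e|<w(t)$, holomorphic in $e$, real for real $e$, and $C^1$ except at finitely many values of $t$, such that
\begin{equation}\label{tubeq}
\psi(t,0)=\g(t),\qquad h\circ\psi=E+e,\qquad |\psi-\g(t)|\le r/8,\qquad |\partial_t\psi|\le2|X(\psi)| .
\end{equation}
Its {\sl weight} is
\[
S:=\int_0^T\max_{|t'-t|\le1}\frac1{w(t')}\,dt\ \le\ \frac T{\min w}.
\]
\end{definition}

Since $dh(\partial_e\psi)=1$ and $dh(\partial_t\psi)=0$, we have $X(\psi)\ne0$ and
\begin{equation}\label{v}
\partial_t\psi=v(t,e)X(\psi),\qquad v(t,0)=1,\qquad |v|\le2,
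\end{equation}
with $v$ holomorphic in $e$. If the two inequalities in \eqref{tubeq} hold with larger constants, then by the Schwarz lemma they hold as stated after dividing $w$ by a constant.

\section{Continuation of the orbits near critical energies}

In this section we show that tubes exist, with a width comparable to the distance from finitely many energies.

For a standard form we need some notation. Write $G=G(\hat p^0,\cdot)$. Let $\cZ$ be the set of zeros of $G'$ in $\{|\Im q_1|\le r/4\}$, modulo $2\pi$, and let $d(q_1):=\min\{r/8,\dist(q_1,\cZ)\}$. Along an orbit put $b:=d|G'|$ if it is a libration, $b:=0$ if it is a rotation, and
\begin{equation}\label{ell}
\ell(t):=E-G(q_1(t))+b(t),\qquad \la_\g:=\min\{1/2,\min\ell\}.
\end{equation}

\begin{theorem}\label{tubes}
Let $H$ satisfy \eqref{class}, and let $0<\la\le1/2$.

\smallskip\noindent
{\rm(i) \bf(Arbitrary Hamiltonians)} There is $c=c(H)$ and, for each $\hat p^0$, a set $\Sigma\subset\R$ of at most $c$ points, independent of $\la$, such that every orbit with $\dist(E,\Sigma)\ge\la$ has a tube of constant width $\la/c$.

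\smallskip\noindent
{\rm(ii) \bf(Uniform constants)} There is $c=c(n,\kappa)$ and, for each $\hat p^0$, a union $\Sigma_\la$ of at most $c|\log\la|^4$ intervals of length at most $c\la|\log\la|^{10}$, such that every orbit with $E\notin\Sigma_\la$ has a tube of constant width $\la/c$.

\smallskip\noindent
{\rm(iii) \bf(Standard forms)} Let $H$ be in standard form of order $m$, and let $\Sigma:=G(\cZ)\subset\C$. Then $\#\Sigma\lesssim1$. Every orbit has a tube of width $\ell/c$, and $\la_\g\gtrsim\dist(E,\Sigma)$. Moreover,
\begin{equation}\label{TS}
T\lesssim\la_\g^{-\alpha}\quad\text{if }m\ge3;\qquad\quad T\lesssim|\log\la_\g|,\quad S\lesssim1/\la_\g\quad\text{if }m=2 .
\end{equation}
If $E-\min_\g G\ge1/\kappa$, then $T\gtrsim|\log\la_\g|$.
\end{theorem}

\begin{remark}
(i) If there are no parameters, $\Sigma$ in (i) may be replaced by the set of critical values of $h$ on $[-R,R]\times\T$. Away from these, the flow of $\nabla h/(\nabla h\cdot\nabla h)$ gives tubes of fixed width.

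(ii) Some logarithmic loss in (ii) is unavoidable. The Hamiltonians $p_1^2+e^{-k}(\cos kq_1+\cos q_1)$ satisfy \eqref{class} uniformly in $k$, and have $\gtrsim k$ saddle energies at mutual distances $\gtrsim e^{-k}/k$. The period diverges at these energies. By Theorem \ref{main}--(i) below, for $\la=e^{-2k}$ the set $\Sigma_\la$ must have measure $\gtrsim\la|\log\la|$.
\end{remark}

We shall use two elementary lemmata, proved in Appendix \ref{app}. The first is a classical type of estimate for multivalent functions; compare \cite{BN}.

\begin{lemma}\label{val}
Let $F$ be holomorphic and zero--free on $\{|e|<a\}$. If $F$ is constant, or takes each value at most $V$ times, then $|F'/F|\lesssim V/a$ on $\{|e|<a/2\}$.
\end{lemma}

\begin{lemma}\label{crit}
For a standard form of order $m$ one has $\#\cZ\lesssim1$ and, for real $q$ and complex $y$ with $|y-q|\le d(q)$,
\[
|G'(y)|\lesssim|G'(q)|,\qquad d(q)^{m-1}\lesssim|G'(q)|\lesssim d(q).
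\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{tubes}--(i)]
`Subanalytic' means globally subanalytic. We use the preparation theorem of \cite{LR}, in the form given in \cite[Theorem 2.4]{CM}:

\smallskip\noindent
{\sl Given finitely many subanalytic functions $f(\xi,y)$ on a subanalytic subset of $\R^k\times\R$, this set can be partitioned into finitely many graphs $\{y=y_0(\xi)\}$ and bands $\{y_-(\xi)<y<y_+(\xi)\}$ over subanalytic bases (the ends may be infinite), so that on each band each $f$ has the form
\begin{equation}\label{prep}
f=a_0(\xi)|y-\theta(\xi)|^{r_0}\,U\big(a_1(\xi)|y-\theta(\xi)|^{r_1},\dots,a_N(\xi)|y-\theta(\xi)|^{r_N}\big).
\end{equation}
Here $y_0,y_\pm,\theta,a_i$ are subanalytic, $r_i\in\mathbb Q$, and the graph of $\theta$ misses the band. The argument of $U$ is bounded, and $U$ is analytic and non--zero near the closure of its range.}

\smallskip
Call a function of $e$ {\sl steady} if it is holomorphic for $|e|<\la/c$ and equals its value at $0$ times $1+O(|e|/\la)$. The function $U$ is holomorphic and bounded away from zero on a complex neighborhood of the closure of the range of its argument. Hence, if $y-\theta$ and the $a_i$ are steady functions of $e$, and $e=0$ corresponds to a point of the band, then \eqref{prep} is steady, with larger constants.

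\step1{The set $\Sigma$}
Let $\hat p$ range over a finite union of compact boxes containing $\hat D$ and contained in $\hat D_r$. The subanalytic set
\[
\{(\hat p,E,q_1,p_1):\ H=E,\ \ \partial_{p_1}H\ne0,\ \ |p_1|\le R,\ \ 0\le q_1\le2\pi\}
\]
has discrete fibers over $(\hat p,E,q_1)$. It is therefore a finite disjoint union of graphs $p_1=f(\hat p,E,q_1)$ of subanalytic functions. On each graph prepare $f$ and $1/\partial_{p_1}H$ in the variable $y=q_1$. For $(\hat p,E)$ in its base, each band gives an {\sl arc} $\{(f,q_1):y_-<q_1<y_+\}$. Its two end points are subanalytic functions of $(\hat p,E)$.

Consider the following finite list of functions of $(\hat p,E)$, extended by zero:
\begin{itemize}
\item for each band, the indicator function of its base, the coefficients $a_i$, and $y_\pm$, $y_+-y_-$, $y_\pm-\theta$;
\item for each pair of end points, the indicator function of the set where they coincide in $\R\times\T$.
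\end{itemize}
Prepare this list in the variable $E$. Let $\Sigma$ consist of the values at $\hat p^0$ of the functions defining the new graphs and the ends of the new bands. If $\dist(E,\Sigma)\ge\la$, then $E$ lies in a new band, at distance at least $\la$ from its center $\theta$. So every function in the list, evaluated at $(\hat p^0,E+e)$, is steady. In particular the indicator functions are constant.

\step2{The tube}
Along $\g$ the analytic function $q_1(t)$ is not constant, so $\partial_{p_1}h$ vanishes at finitely many points. Also, $\g$ is a connected component of $\{h=E\}$. Hence $\g$ is a cyclic union of closures of arcs. On each of these arcs set, for $0<s<1$,
\[
Q(s,e):=(1-s)\,y_-(\hat p^0,E+e)+s\,y_+(\hat p^0,E+e).
\]
The functions $y_\pm-\theta$ are steady and do not have opposite signs at $e=0$. So $Q-\theta$ is steady, uniformly in $s$. Thus $f$ and $1/\partial_{p_1}H$, evaluated at $(\hat p^0,E+e,Q)$, are steady too.

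Put $\psi=(f,Q)$. It moves by $O(|e|/\la)$, since $f$ and $y_\pm$ are bounded. The identities
\[
h\circ\psi=E+e,\qquad \partial_s\psi=\frac{y_+-y_-}{\partial_{p_1}h(\psi)}\,X(\psi)
\]
hold for real $e$, hence for complex $e$, and the quotient is steady. Replacing $s$ by the time $t$ along $\g$, we get $\partial_t\psi=vX(\psi)$ with $v=1+O(|e|/\la)$. For real $e$, consecutive arcs still share their end points. By Vitali's theorem $\psi$ is continuous across the junctions for complex $e$ as well.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tubes}--(ii)]
We first treat polynomials, keeping track of the degree. Let $P(p_1,q_1)$ be real and a polynomial of degree at most $K$ in $p_1$, $\zeta=e^{iq_1}$ and $\zeta^{-1}$. Assume that its leading term in $p_1$ is a non--zero constant times $p_1^K$. Its real level sets are then compact and contain no vertical segment.

\step1{Motion of the branch points}
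Let $R':=R+2$. Let $\Delta(\zeta,E)$ be the square--free polynomial, prime to $\zeta$, which for $\zeta\ne0$ has the same zeros as
\[
(\zeta-1)\,\big(P(R',q_1)-E\big)\,\Res_{p_1}(P-E,\partial_{p_1}P).
\]
It has degree $O(K^2)$. Let $\Sigma_P$ consist of the real critical values of $P$ and the real parts of the zeros of the non--zero polynomial $\Delta(0,E)\Res_\zeta(\Delta,\partial_\zeta\Delta)$. By B\'ezout's theorem $\#\Sigma_P\lesssim K^4$.

Let $E$ be real with $\dist(E,\Sigma_P)\ge\eta>0$. For $|e|<\eta$ the roots of $\Delta(\cdot,E+e)$ are simple and non--zero. Write them as $\zeta_j=e^{i\theta_j(e)}$, $1\le j\le N\lesssim K^2$, with $\theta_j$ holomorphic, and put $\delta_j(e):=\theta_j(e)-\theta_j(0)$.

We use B\'ezout's inequality in the following form. Let a disc be mapped injectively into a one--dimensional irreducible component of an algebraic set. Then a rational function which is non--constant on the disc takes each value there a number of times bounded by its degree times the product of the degrees of the equations.

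Apply this to the disc $e\mapsto(E+e,\zeta_j,\zeta_k)$, the equations $\Delta(\zeta_j,\cdot)=\Delta(\zeta_k,\cdot)=0$, and the function $\zeta_j/\zeta_k$. For $j\ne k$ and $l\in\Z$, the zero--free function $\theta_j-\theta_k+2\pi l$ is therefore constant or takes each value at most $V:=CK^4$ times. By Lemma \ref{val}, with distances taken in $\C/2\pi\Z$,
\begin{equation}\label{motion}
|\delta_j(e)-\delta_k(e)|\lesssim\frac{V|e|}\eta\,\dist(\theta_j(0),\theta_k(0)),\qquad |e|<\frac\eta{CV}.
\end{equation}

For real $q$ let $d_j:=\dist(q,\theta_j(0))$ and $d:=\min_jd_j=d_k$. Since $\zeta=1$ is a fixed root, $d\le\pi$ and $|\delta_k|\lesssim V|e|/\eta$. We extend the motion of the $\theta_j$ to all real $q$ by inverse distance interpolation \cite{S}:
\[
Q(q,e):=q+\sum_j\chi_j(q)\delta_j(e),\qquad \chi_j:=d_j^{-1}\Big/\sum_id_i^{-1}.
\]
The function $Q$ is continuous. It is real for real $e$, because conjugation permutes the $\theta_j$. We have $\sum\chi_j=1$, $\chi_jd_j\le d$, $|\chi_j'|\le2\chi_j/d$ and $\dist(\theta_j(0),\theta_k(0))\le2d_j$. Hence \eqref{motion} gives
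\begin{equation}\label{Q}
|Q-q-\delta_k|\lesssim NV\frac{|e|}\eta\,d,\qquad |\partial_qQ-1|\lesssim NV\frac{|e|}\eta .
\end{equation}

\step2{Tubes for $P$}
Let $\g_P$ be a real solution for $P$ with energy $E$. It is periodic, because $E$ is a regular value. Let $\g_P(t)=(p,q)$ with $d(q)>0$. By \eqref{motion}, on the bidisc $|y|<d/2$, $|e|<\eta/CV$ the point $q+\delta_k(e)+y$ avoids all the $\theta_j(e)$. So $p$ continues to a holomorphic root $f(y,e)$ of
\[
P(f,\,q+\delta_k(e)+y)=E+e ,
\]
along which $f-R'$ and $\partial_{p_1}P$ do not vanish.

On each line $y=\rm const$ and each line $e=\rm const$, these two functions are constant or take each value at most $V$ times. For the first kind of line, apply B\'ezout's inequality to $e\mapsto(E+e,\zeta_k,f)$, which satisfies two independent equations of degrees $O(K^2)$ and $O(K)$. For the second, apply it to the plane curve $P=E+e$. By Lemma \ref{val}, on the half bidisc their logarithmic derivatives are $O(V/d)$ in $y$ and $O(V^2/\eta)$ in $e$.

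Now take $y=Q-q-\delta_k$ and set $\psi_P(t,e):=(f,Q)$. By \eqref{Q} and $NV^2\lesssim K^{10}$, for $|e|<\eta/CK^{10}$ we obtain $\partial_t\psi_P=vX_P(\psi_P)$ with
\begin{equation}\label{tubeP}
v=\partial_qQ\,\frac{\partial_{p_1}P(\g_P)}{\partial_{p_1}P(\psi_P)}=1+O\Big(\frac{K^{10}|e|}\eta\Big),\qquad
|\psi_P-\g_P|\lesssim(1+|p|)\frac{K^{10}|e|}\eta .
\end{equation}

It remains to check continuity at the finitely many times $t_0$ at which $q=\theta_k(0)$. By Montel's theorem, it suffices to show that for small $e$ the equation $P(\cdot,\theta_k(e))=E+e$ has only one root near $p(t_0)$. This is clear if $\partial_{p_1}P\ne0$ at $\g_P(t_0)$. Otherwise the nearby level curves are graphs $q_1=F(p_1,e)$, and $F(\cdot,0)-\theta_k(0)$ has a zero of some order $l$ at $p(t_0)$. The $l-1$ nearby zeros of $\partial_{p_1}F(\cdot,e)$, counted with multiplicity, lie over roots of $\Delta$, hence all over $\theta_k(e)$. So $F(\cdot,e)-\theta_k(e)$ has $l-(l-1)=1$ distinct zero near $p(t_0)$.

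\step3{Approximation}
Let $\e$ be a small constant. Truncate the Fourier series of $h$ in $q_1$ and its Chebyshev series in $p_1$ on $|p_1|\le R+r/2$, and add a tiny multiple of $p_1^K$. This gives $P$ as above, with $K\lesssim|\log\la|$, such that $W:=h-P$ satisfies $|W|+|dW|\le\e\la$ on a complex neighborhood of $\{|p_1|\le R+r/2\}\times\T$. The size of this neighborhood depends only on $\kappa$. Put $\eta:=CK^{10}\la$ with $C$ large, and let $\Sigma_\la$ be the $2\eta$--neighborhood of $\Sigma_P$.

Let $\g$ be an orbit of $h$ with $E\notin\Sigma_\la$, and let $\g_P$ be the solution for $P$ starting at $\g(0)$. Its energy is at distance at least $\eta$ from $\Sigma_P$. As long as $\g_P(t)$ stays in $\{|p_1|\le R+r/4\}$, \eqref{tubeP} gives $|v-1|\le\e$ and $|\psi_P-\g_P|\le\e$ for $|e|<\la$. For $|e|\le\la/2$ it follows that $|\partial_e\psi_P|\lesssim1/\la$, and therefore $|X_P(\psi_P)|\gtrsim\la$.

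For $|e|<\la/4$ solve $h(\psi_P(t,e'))=E+e$. We find $e'=e+O(\e\la)$ and $\partial_te'=O(\e\la|X_P|)$. Thus $\psi(t,e):=\psi_P(t,e'(t,e))$ satisfies
\[
\partial_t\psi=X_P(\psi)+O(\e|X_P(\psi)|)=X(\psi)+O(\e|X(\psi)|).
\]
The real curve $\psi(\cdot,0)$ starts at $\g(0)$ and lies in $\{h=E\}$, so it runs along $\g$. It is $\e$--close to $\g_P$, which therefore never leaves $\{|p_1|\le R+r/4\}$. Hence $\psi(\cdot,0)$ is closed and covers $\g$ some number $k\ge1$ of times.

This curve has the same homotopy class and the same rotation index as the simple closed curve $\g_P$. A simple closed curve on the cylinder either winds once, or is contractible and has index $\pm1$. So $k=1$. Reparametrized by the time along $\g$, the map $\psi$ is the required tube.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tubes}--(iii)]\mbox{}

\step1{The tube}
Put $z:=p_1\sqrt{1+\nu}$ and $q:=q_1$. By convexity, $1+\nu\asymp1$ and $\partial_{p_1}z\asymp1$ on the real domain. So $(z,q)$ are holomorphic coordinates, with bounded distortion, on complex balls of radius $\asymp1$ around its points. In these coordinates
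\[
h=z^2+G(q),\qquad X=\partial_{p_1}z\cdot(-G',2z),\qquad \ell=z^2+b .
\]
By Lemma \ref{crit} and Cauchy estimates,
\begin{equation}\label{dist}
G'(y)=G'(q)\big(1+O(|y-q|/d)\big),\qquad |y-q|\le d/2,\quad d=d(q)>0 .
\end{equation}
In particular $d|G'|\lesssim\max G-G(q)$. Hence $d|G'|\lesssim\ell$ for rotations as well as for librations. Since $d$ is $1$--Lipschitz, $d|G''|\lesssim|G'|$ and $|G'|\lesssim d$, along the orbit we have
\begin{equation}\label{slow}
|\dot b|+|\dot\ell|\lesssim|zG'|\lesssim z^2+d|G'|\lesssim\ell .
\end{equation}

We share the energy increment between the kinetic and the potential part. For $|e|<\ell/c$ define $\psi=(\tilde z,\tilde q)$ by
\[
\tilde z=z\sqrt{1+e/\ell},\qquad G(\tilde q)=G(q)+eb/\ell ,
\]
with $\tilde q=q$ where $b=0$. By \eqref{dist} the second equation has a holomorphic solution with $|\tilde q-q|\lesssim d|e|/\ell$ and $|G'(\tilde q)|\asymp|G'(q)|$. Clearly $h\circ\psi=E+e$. Differentiating and using \eqref{slow}, we get
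\[
|\partial_t\tilde z|\lesssim|z|+|G'(q)|,\qquad |G'(\tilde q)\,\partial_t\tilde q|\lesssim|zG'(q)| .
\]
So $|\partial_t\psi|\lesssim|z|+|G'(q)|\asymp|X(\psi)|$, and $\psi$ is a tube.

If $d(q)=r/8$, then $\ell\gtrsim1$ by Lemma \ref{crit}. Otherwise the point $\zeta\in\cZ$ nearest to $q$ satisfies $|E-G(\zeta)|\le z^2+Cd|G'|\lesssim\ell$. Hence $\la_\g\gtrsim\dist(E,\Sigma)$.

\step2{The period and the weight}
We claim that, for every $y>0$,
\begin{equation}\label{time}
\text{the time spent in }\{y/2<\ell\le y\}\text{ in one period is }\lesssim y^{-\alpha}.
\end{equation}
On this set $d^m\lesssim d|G'|\lesssim y$. So $q$ lies in a set of length $\lesssim y^{1/m}$, each point of which is visited at most twice. Where $z^2\ge y/4$ we have $|\dot q|\gtrsim\sqrt y$, and this part takes time $\lesssim y^{-\alpha}$. Elsewhere $b\ge y/4$, so $|\dot z|\gtrsim y/d\gtrsim y^{1-1/m}$, while $|z|\le\sqrt y$. As $z(t)$ has $\lesssim\#\cZ$ intervals of monotonicity, this part also takes time $\lesssim y^{-\alpha}$.

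By \eqref{slow}, $S\asymp\int_0^Tdt/\ell$. Summing \eqref{time} over dyadic $y$ gives \eqref{TS}. Finally, \eqref{slow} gives $T\gtrsim\log(\max\ell/\min\ell)$, and $\max\ell\ge E-\min_\g G$. Together with $T\gtrsim1$, this proves the last claim.
\end{proof}

\section{The complex Arnol'd--Liouville transformation}

Near an orbit $\g$, let $I_1(E',\hat p)=\frac1{2\pi}\oint p_1\,dq_1$ be the action of the neighboring orbit of $H(\cdot,\hat p)$ with energy $E'$. Let $\En(I)$ be its inverse in $E'$, with $\hat I=\hat p$, and let $I^0=(I_1(E,\hat p^0),\hat p^0)$.

Given a tube $\psi$, let $\Phi:(I,\f)\mapsto(p,q)$ be the real Arnol'd--Liouville map whose angles vanish on the Lagrangian manifold $\{x\in\psi(0,\cdot),\ \hat q=0\}$. It is symplectic, $H\circ\Phi=\En(I)$, and it has the form
\[
x=x(I,\f_1),\qquad \hat p=\hat I,\qquad \hat q=\hat\f+\chi(I,\f_1).
\]
We write $\mathcal B(\rho,\hat\rho):=\{I\in\C^n:\ |I_1-I^0_1|<\rho,\ |\hat I-\hat p^0|<\hat\rho\}$.

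\begin{theorem}\label{main}
Let $H$ satisfy \eqref{class}, and let $\g$ have a tube of width $w\ge\la$ and weight $S$. There is $c=c(n,\kappa)$ such that the following holds.

\smallskip\noindent
{\rm(i) \bf(Action and energy)} Put $\hat\la:=\min\{1,\la/\mu\}$. The function $I_1$ is holomorphic for $|E'-E|<\la/c$, $|\hat p-\hat p^0|<\hat\la/c$, where
\[
|2\pi\partial_{E'}I_1-T|\le T/4,\qquad |\partial_{\hat p}I_1|\le c\mu T .
\]
The function $\En$ is holomorphic on $\mathcal B(\la T/c,\hat\la/c)$.

\smallskip\noindent
{\rm(ii) \bf(Analyticity radii)} $\Phi$ extends to an injective holomorphic symplectic map
\begin{equation}\label{Phi}
\Phi:\ \mathcal B(\rho,\hat\rho)\times\T_\sigma\times\T^{n-1}_{r/4}\ \longrightarrow\ D_{r/2}\times\T^n_{r/2},
\end{equation}
with
\begin{equation}\label{radii}
\rho=\frac T{cS}\ \ge\ \frac\la c,\qquad
\hat\rho=\frac1c\min\Big\{1,\frac1{\mu S}\Big\}\ \ge\ \frac1c\min\Big\{1,\frac\la{\mu T}\Big\},\qquad
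\sigma=\frac1{cT}.
\end{equation}
On $\mathcal B(\rho,\hat\rho)$ one has $|\partial_{I_1}\En-2\pi/T|\le c/T^2$ and $|\partial^2_{I_1}\En|\le cS/T^3$.
\end{theorem}

Combined with Theorem \ref{tubes}--(i), (ii), this gives \eqref{new}. For standard forms it gives the following result.

\begin{theorem}\label{mech}
Let $H$ be in standard form of order $m$, let $0<\la\le1/2$, and let $\g$ be an orbit with $\la_\g\ge\la$. Then \eqref{Phi} holds with the following radii, where $c=c(n,\kappa,m)$.

\smallskip\noindent
{\rm(i)} If $m\ge3$:
\[
c\rho=\la,\qquad c\hat\rho=\min\{1,\la^{1+\alpha}/\mu\},\qquad c\sigma=\la^\alpha .
\]
{\rm(ii)} If $m=2$ and $E-\min_\g G\ge1/\kappa$:
\[
c\rho=\la|\log\la|,\qquad c\hat\rho=\min\{1,\la/\mu\},\qquad c\sigma=1/|\log\la| .
\]
{\rm(iii)} If, in addition to {\rm(ii)}, the values of $G$ at distinct real critical points are at least $1/\kappa$ apart, one can take $c\hat\rho=\min\{1,\la|\log\la|/\mu\}$.

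\smallskip\noindent
For each $\hat p^0$, the orbits with $\la_\g<\la$ fill an area at most $c\la^{1-\alpha}$ if $m\ge3$, and at most $c\la|\log\la|$ if $m=2$.
\end{theorem}

\begin{remark}
(i) For standard forms one can choose $\psi(0,\cdot)$ inside $\{p_1=0\}$ for librations and inside $\{q_1=0\}$ for rotations. The maps attached to the orbits of one family are then restrictions of a single map.

(ii) For $m=2$, the condition $E-\min_\g G\ge1/\kappa$ only excludes small orbits around the elliptic equilibria, where $\Phi$ has a branch point. Also, $\la_\g$ is at least of the order of the energy distance from $\g$ to the boundary of its family. Indeed, by \eqref{near} below, a segment of length $\lesssim\sqrt{\ell(t)}$ joins $\g(t)$ to an equilibrium. This segment meets that boundary, and $h$ varies by $O(\ell(t))$ along it. In view of Remark \ref{scale}, item (iii) therefore gives the radii \eqref{old} of \cite{BC} near the separatrices, with a gain of $1/\mu$ in the external actions.
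\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\phi^t_{\hat p}$ be the complex flow of $H(\cdot,\hat p)$. Fix $t_*\le\min\{1,T,r/16\kappa\}$, depending only on $\kappa$, with the following property: for $|\hat p-\hat p^0|<r/2$ and $|t|<4t_*$, the flow is defined on the closed $r/8$--neighborhood of $\g$ and moves points by less than $r/8$. Put
\[
J:=\lceil2T/t_*\rceil,\qquad \tau:=T/J\in[t_*/3,t_*/2],\qquad t_j:=j\tau,\qquad w_j:=\min_{[t_j,t_{j+1}]}w .
\]
Then $J\asymp T$ and $\sum_{j=0}^{J-1}1/w_j\lesssim S$.

\step1{Transit times}
By \eqref{v}, the function $\tau_j(e):=\int_{t_j}^{t_{j+1}}v(t,e)\,dt$ is holomorphic for $|e|<w_j$, with $\tau_j(0)=\tau$ and $|\tau_j|\le t_*$. Consider the flow boxes
\[
\Psi_j(e,t):=\phi^t_{\hat p^0}(\psi(t_j,e)),\qquad |e|<w_j,\quad |t|<4t_* .
\]
They pull $dp_1\wedge dq_1$ back to $de\wedge dt$. For small real $e$ one has $\Psi_j(e,\tau_j(e))=\Psi_{j+1}(e,0)$.

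Let $g(\hat p)$ be real analytic for $|\hat p-\hat p^0|<r/2$, with $g(\hat p^0)=0$ and $|\partial_{\hat p}g|\le\mu$. (Here $g=0$ will do; another choice is needed for Theorem \ref{mech}.) Write
\[
H(\Psi_j(e,t),\hat p)=E+g(\hat p)+e+W_j(e,t,\hat p),\qquad \sup|\partial_{\hat p}W_j|\le L_j\le2\kappa .
\]
Note that $W_j=0$ at $\hat p=\hat p^0$. We work on the domain $\Omega:=\{|u|<a,\ |\hat p-\hat p^0|<\hat a\}$, with $\hat a\le r/2$, and assume that
\[
\epsilon_j:=(a+\hat aL_j)/w_j\le1/8 .
\]
By Rouch\'e's theorem, the equation $e+W_j=u$ has a unique solution $e_j(t,u,\hat p)$ in $|e|<w_j/2$. It is holomorphic, $|e_j|\le\epsilon_jw_j$, and $\partial_ue_j=(1+\partial_eW_j)^{-1}=1+O(\epsilon_j)$. In the same way, the equation $t=\tau_j(e_j(t,u,\hat p))$ has a unique solution $s_j(u,\hat p)$ in $|t|<2t_*$. By the Schwarz lemma, $s_j=\tau+O(\epsilon_j)$.

Define holomorphic functions on $\Omega$ by
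\[
x_j:=\Psi_j(e_j|_{t=0},0),\qquad T_j:=\int_0^{s_j}\partial_ue_j\,dt,\qquad Y_j:=\int_0^{s_j}\partial_{\hat p}W_j(e_j,t,\hat p)\,\partial_ue_j\,dt .
\]
For real $(u,\hat p)$ near $(0,\hat p^0)$, the curve $t\mapsto\Psi_j(e_j,t)$, $0\le t\le s_j$, is the arc from $x_j$ to $x_{j+1}$ of the orbit of $H(\cdot,\hat p)$ with energy $E+g+u$. By Hamilton's equations its time element is $\partial_ue_j\,dt$. So $T_j$ is the transit time along this arc, and $Y_j$ is the time integral of $\partial_{\hat p}(H-g)$ along it.

By the Schwarz lemma, and since $\hat aL_j\le\epsilon_j$, on $\Omega$ we have
\begin{equation}\label{Tj}
T_j=\tau+O(\epsilon_j),\qquad |Y_j|\lesssim L_j,\qquad |Y_j-Y_j(0,\hat p^0)|\lesssim L_j(\epsilon_j+\hat a)\lesssim\epsilon_j .
\end{equation}

\step2{The action}
Put $\cT:=\sum T_j$ and $Y:=\sum Y_j$. Near the real center of $\Omega$, the classical formulae for the derivatives of the action read
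\begin{equation}\label{dI}
2\pi\,dI_1=\cT\,du-Y\cdot d\hat p .
\end{equation}
By analytic continuation the right--hand side is closed on $\Omega$, so $I_1$ extends to $\Omega$. Suppose that, for a sufficiently small constant $\e$,
\begin{equation}\label{c1}
\max\epsilon_j\lesssim\e,\qquad \hat a\sum L_j\lesssim\e aT .
\end{equation}
Then \eqref{Tj} and \eqref{dI} give $|\cT-T|\le T/4$ and $|2\pi(I_1-I_1^0)-Tu|\le Ta/2$ on $\Omega$. By Rouch\'e's theorem, $u$ is a holomorphic function of $I\in\mathcal B(Ta/8\pi,\hat a)$, and so is $\En=E+g+u$. The choice $g=0$, $L_j=\mu$, $a=\e\la$, $\hat a=\e^2\hat\la$ satisfies \eqref{c1} and proves (i).

\step3{The angles}
Now assume, besides \eqref{c1}, that
\begin{equation}\label{c2}
\sum\epsilon_j\lesssim\e .
\end{equation}
Both conditions hold for $g=0$, $L_j=\mu$, $a=\e/S$ and $\hat a=\e^2\min\{1,1/\mu S\}$. We show that they imply \eqref{Phi} with $\rho=Ta/8\pi$, $\hat\rho=\hat a$ and $\sigma=\e/T$.

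For $0\le j\le J$ and $\f_1$ in the disc $|\f_1-2\pi j/J|<2\pi/J$, put
\[
\vartheta_j:=\frac{\cT\f_1}{2\pi}-\sum_{i<j}T_i=T\Big(\frac{\f_1}{2\pi}-\frac jJ\Big)+O(\e),
\]
where we used \eqref{Tj} and \eqref{c2}. Then $|\vartheta_j|<t_*$, so the formulae
\begin{equation}\label{formula}
x=\phi^{\vartheta_j}_{\hat p}(x_j),\qquad
\chi=\sum_{i<j}Y_i+\int_0^{\vartheta_j}\partial_{\hat p}(H-g)\big(\phi^t_{\hat p}(x_j),\hat p\big)\,dt-\frac{Y\f_1}{2\pi}
\end{equation}
define holomorphic functions on the product of $\Omega$ and that disc. By \eqref{dI}, for real $\f_1$ and real $(u,\hat p)$ near the center they describe the time--$\f_1$ flow of the Hamiltonian $I_1$, starting from $x=x_0$, $\hat q=0$. This is precisely the real map $\Phi$.

Hence the formulae agree on the overlaps of the discs, and the one for $j=J$ is the translate by $2\pi$ of the one for $j=0$. They define $\Phi$ for $|\Im\f_1|<\pi/J$. It is symplectic by analytic continuation.

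The point $x$ stays within $r/4$ of $\g$. The integral in \eqref{formula} is at most $2\kappa t_*\le r/8$. The $Y_i(0,\hat p^0)$ are real and their sum is $O(T)$. So by \eqref{Tj} the other two terms of $\chi$ have imaginary part $O(\e+T\sigma)=O(\e)$. Thus $|\Im\chi|<r/4$, and $\Phi$ takes its values in the set stated in \eqref{Phi}.

Moreover $\partial_{I_1}\En=2\pi/\cT$ with $\cT=T+O(\e)$. This gives the first bound on $\En$. The second follows by Cauchy estimates, after halving $\rho$.

\step4{Injectivity}
Suppose that $\Phi(I,\f)=\Phi(I',\f')$. Then $\hat I=\hat I'$ and the energies agree, so $I=I'$. The curve $x(I,\cdot)$ is a non--constant solution of an autonomous equation, so $\f_1'-\f_1$ is a period of it. A non--real period would make $p_1$ and $e^{iq_1}$ bounded entire functions, which is impossible. If the period is real and not in $2\pi\Z$, then $2\pi/k$ is a period for some integer $k\ge2$.

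The set of actions for which $2\pi/k$ is a period is closed. It is also open. Indeed, for a nearby action the points with angles $0$ and $2\pi/k$ are close and lie on the same regular level, so there is a period $\omega$ close to $2\pi/k$. Then $k\omega-2\pi$ is a small period, hence zero. This set would thus contain $I^0$, against the minimality of $T$. So $\f_1=\f_1'$ modulo $2\pi$, and then $\hat\f=\hat\f'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mech}]
Items (i) and (ii) follow by inserting Theorem \ref{tubes}--(iii) in \eqref{radii}.

For the area, note that an orbit with $\la_\g<\la$ has $\dist(E,\Sigma)\lesssim\la$. There are $\lesssim1$ orbits of each energy, and the area element is $dE\,dt$. It suffices to integrate in $E$ the bound \eqref{TS} on $T$, using $\la_\g\gtrsim\dist(E,\Sigma)$.

We prove (iii). For $m=2$, $|G'(q)|$ is at least of the order of the distance from $q$ to the real critical points, and $\ell\gtrsim z^2+|G'|^2$. Hence
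\begin{equation}\label{near}
\dist\big(\g(t),\{\text{equilibria}\}\big)\lesssim\sqrt{\ell(t)} .
\end{equation}
The energy of the nearest equilibrium is $E+O(\ell(t))$. Since the critical values are separated, the same equilibrium $x_*$ occurs whenever $\ell(t)$ is small. So $|\g(t)-x_*|\lesssim\sqrt{\ell(t)}$ for all $t$.

The tube of Theorem \ref{tubes}--(iii) satisfies $|\psi-\g|\lesssim|z|+d\lesssim\sqrt\ell$. By \eqref{slow} and Gronwall's inequality, the box $\Psi_j$ lies within $O(\sqrt{w_j})$ of $x_*$. Take $g(\hat p):=H(x_*,\hat p)-H(x_*,\hat p^0)$. By Cauchy estimates we may take $L_j\lesssim\mu\sqrt{w_j}$, and \eqref{time} gives
\[
\sum L_j\lesssim\mu,\qquad \sum L_j/w_j\lesssim\mu/\sqrt{\la_\g} .
\]
Since $S\lesssim1/\la_\g$ and $T\asymp|\log\la_\g|$, conditions \eqref{c1} and \eqref{c2} hold with $a=\e\la_\g$ and $\hat a=\e^2\min\{1,\la_\g T/\mu\}$. Steps 3 and 4 above give the claim.
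\end{proof}

\section{Optimality of the analyticity radii}\label{opt}

We now bound the radii from above. In this section $x(I,\f_1)$ comes from any real analytic Arnol'd--Liouville map with actions $(I_1,\hat p)$, so the origin of the angles is arbitrary. We call $\sigma$ {\sl admissible} if $x(I^0,\cdot)$ extends holomorphically to $\T_\sigma$ with values in $(-R,R)_r\times\T_r$. We call $\rho_i$ {\sl admissible} if, for every real $\f_1$, the function $I_i\mapsto x$ extends to $|I_i-I^0_i|<\rho_i$ with values in the same set, the other actions being fixed. Each radius is thus tested separately.

For $m\ge2$ and $0<\mu\le1$ consider
\begin{equation}\label{ex}
H=p_1^2-\cos^mq_1+\mu p_2f(q_1),\qquad f(q):=\frac{\int_0^q\cos^{2m+1}y\,dy}{\int_0^{\pi/2}\cos^{2m+1}y\,dy},
\end{equation}
with $R=2$, $r=1$ and $|p_2|$ smaller than a constant depending on $m$. The function $f$ is an odd trigonometric polynomial, with $|f|\le1$ on $\R$ and $f(\pm\pi/2)=\pm1$. The Hamiltonian is in standard form of order $m$, and $|\partial_{p_2}H|\lesssim\mu$.

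Put $\beta:=\mu p_2$. The set $\Sigma$ consists of $\pm\beta$, attained at $\pm\pi/2$, and of values close to $\pm1$. For $0<\la\ll\mu$, let $\g_\la$ be the libration in $|q_1|<\pi/2$ with $\beta=\la$ and $E=-2\la$. Then $\dist(E,\Sigma)=\la$.

\begin{theorem}\label{sharp}
{\rm(i)} For every $H$ as in \eqref{class} and every orbit, an admissible $\sigma$ satisfies $\sigma\lesssim1/(T\max_\g|X|)$.

\smallskip\noindent
{\rm(ii)} For the orbits $\g_\la$ of \eqref{ex}, with $\la$ small, one has $T\asymp\la^{-\alpha}$ if $m\ge3$, and $T\asymp|\log\la|$ if $m=2$. Admissible radii satisfy
\[
\begin{array}{llll}
\rho_1\lesssim\la,&\rho_2\lesssim\la^{1+\alpha}/\mu,&\sigma\lesssim\la^\alpha,&\text{if }m\ge3,\\[3pt]
\rho_1\lesssim\la|\log\la|,\quad&\rho_2\lesssim\la/\mu,\quad&\sigma\lesssim1/|\log\la|,\quad&\text{if }m=2 .
\end{array}
\]
\end{theorem}

\begin{remark}
These bounds match Theorem \ref{mech}--(i), (ii) and, for $m\ge3$, the three radii in \eqref{new}. The distance in action from $\g_\la$ to the separatrix is $\asymp\la T$, and $\En$ is holomorphic on a disc of that order by Theorem \ref{main}--(i). For $m\ge3$ the loss in $\rho_1$ therefore comes entirely from the angles. The case $m=2$, $\mu=1$ shows that \eqref{old} needs separated critical values.

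The angle radius is sharp for every orbit whose speed reaches order one. The action radii are sharp within each class; particular orbits may allow larger ones.
\end{remark}

\begin{proof}[\bf Proof]
(i) Apply Cauchy estimates to $p_1$ and $e^{iq_1}$, and use $\partial_{\f_1}x=\frac T{2\pi}X(x)$.

\smallskip\noindent
(ii) For librations near $\g_\la$, let $T_\pm$ be the time spent in $\{\pm q_1>0\}$ during one period. With $y=\pi/2-q_1$ we have
\[
\beta-G=\sin^my+\beta(1-f)=y^m(1+O(y^2))=:\xi^m ,
\]
where $y\mapsto\xi$ is an analytic change of variable near $0$, depending analytically on $\beta$. Let $B(\xi,\beta):=\partial y/\partial\xi=1+O(\xi^2)$ and $\eta:=\beta-E$. On the orbit $\xi^m=\eta+p_1^2$. Using $p_1$ as the integration variable near the turning point, for a small fixed $p_*$ we get
\[
T_+=\frac2m\int_0^{p_*}(\eta+p^2)^{\frac1m-1}B\big((\eta+p^2)^{\frac1m},\beta\big)\,dp+A(\eta,\beta),
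\]
with $A$ analytic at the origin. Differentiate under the integral sign and put $p=\sqrt\eta\,s$. As $\eta\to0^+$, uniformly for small $\beta$,
\[
\partial_\eta T_+=-a_m\eta^{-1-\alpha}(1+o(1)),\qquad \partial_\beta T_+\big|_\eta=O(T_+),
\]
where $a_m=\frac2m(1-\frac1m)\int_0^\infty(1+s^2)^{\frac1m-2}ds>0$. Hence $T_+\sim a_m\eta^{-\alpha}/\alpha$ if $m\ge3$, and $T_+\sim a_2|\log\eta|$ if $m=2$. By symmetry the same holds for $T_-$, with $\eta=-\beta-E$.

On $\g_\la$ the two values of $\eta$ are $3\la$ and $\la$. So $T_+\asymp T_-\asymp T$, and $T$ has the stated size. The bounds on $\sigma$ now follow from (i).

Put $k:=\alpha$ if $m\ge3$, and $k:=1/|\log\la|$ if $m=2$. Then $\partial_\eta\log T_\pm=-k(1+o(1))/\eta$ for $\eta\asymp\la$. Therefore $\Lambda:=\log(T_+/T_-)$, as a function of $(E,\beta)$, satisfies on $\g_\la$
\[
\partial_E\Lambda=-\frac{2k}{3\la}(1+o(1)),\qquad \partial_\beta\Lambda=-\frac{4k}{3\la}(1+o(1)).
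\]
We have $\partial_{I_1}\En=2\pi/T$ and $\partial_{I_2}\En=\mu\langle f\rangle$, where the time average $\langle f\rangle$ lies in $[-1,1]$. So no cancellation occurs, and the angle $\Theta:=2\pi T_+/T=2\pi/(1+e^{-\Lambda})$ satisfies
\begin{equation}\label{shear}
|\partial_{I_1}\Theta|\asymp\frac k{\la T},\qquad |\partial_{I_2}\Theta|\asymp\frac{\mu k}\la .
\end{equation}

On the other hand, whatever the origin of the angles, $\Theta$ is the difference of the two solutions $\f^\pm(I)$ of $q_1(I,\f_1)=0$. At these points $|\partial_{\f_1}q_1|=T|p_1|/\pi\asymp T$. If $\rho_i$ is admissible, Cauchy estimates for $e^{iq_1}$ give $|\partial_{I_i}q_1|\lesssim1/\rho_i$. Hence
\[
|\partial_{I_i}\Theta|\le|\partial_{I_i}\f^+|+|\partial_{I_i}\f^-|\lesssim\frac1{\rho_iT}.
\]
Comparing with \eqref{shear}, we get $\rho_1\lesssim\la/k$ and $\rho_2\lesssim\la/(k\mu T)$, as claimed.
\end{proof}

\appendix
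\section{Proofs of two elementary lemmata}\label{app}

\begin{proof}[\bf Proof of Lemma \ref{val}]
Let $F$ be non--constant and $|e|<a/2$. By Bloch's theorem, $\log F$ maps the disc of radius $a/2$ centered at $e$ onto a set containing a disc of radius $\gtrsim a|F'(e)/F(e)|$. This disc cannot contain $V+1$ points which differ by multiples of $2\pi i$. So its radius is at most $\pi V$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{crit}]
Fix a real $q$. By Definition \ref{std} and Cauchy estimates, $\sup_{|y-q|\le r/16}|G'|\gtrsim1$. By Jensen's inequality, $G'$ has $\lesssim1$ zeros $\zeta_i$ in $|y-q|\le r/2$. This gives $\#\cZ\lesssim1$.

Write $G'(y)=U(y)\prod(y-\zeta_i)$. The maximum principle on $|y-q|\le3r/4$ gives $|U|\lesssim1$. Moreover $U$ has no zeros in $|y-q|\le r/2$, and $\sup_{|y-q|\le r/16}|U|\gtrsim1$. By Harnack's inequality, $|U|\asymp1$ on $|y-q|\le r/4$.

Since $|q-\zeta_i|\ge d(q)$, for $|y-q|\le d(q)$ we have $|y-\zeta_i|\le2|q-\zeta_i|$. This proves the first inequality. If $d(q)>0$, Cauchy estimates then give
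\[
1/\kappa\le\sum_{j=1}^m|G^{(j)}(q)|\lesssim|G'(q)|\,d(q)^{1-m}.
\]
Finally, $|G'(q)|\lesssim d(q)$ because $G''$ is bounded, and either $d(q)=r/8$ or $G'$ vanishes at distance $d(q)$ from $q$.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{A} V.~I.~Arnol'd, {\sl Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{BBCZ} S.~Barbieri, L.~Biasco, L.~Chierchia, D.~Zaccaria, {\sl Singular KAM theory for convex Hamiltonian systems}, arXiv:2507.12101.

\bibitem{BC} L.~Biasco, L.~Chierchia, {\sl Complex Arnol'd--Liouville maps}, Regul. Chaotic Dyn. 28 (2023), 395--424; arXiv:2306.00875.

\bibitem{BC2} L.~Biasco, L.~Chierchia, {\sl Singular KAM theory}, arXiv:2309.17041.

\bibitem{BN} G.~Binyamini, D.~Novikov, {\sl Complex cellular structures}, Ann. of Math. 190 (2019), 145--248.

\bibitem{CJ} X.~Chen, X.~Jiang, {\sl A proof of the analytic entropy conjecture}, arXiv:2610.14065.

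\bibitem{CM} R.~Cluckers, D.~J.~Miller, {\sl Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011), 311--348; arXiv:0911.4373.

\bibitem{KM} E.~Kudryavtseva, N.~Martynchuk, {\sl $C^\infty$ symplectic invariants of parabolic orbits and flaps in integrable Hamiltonian systems}, arXiv:2110.13758.

\bibitem{LR} J.-M.~Lion, J.-P.~Rolin, {\sl Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico--exponentielles}, Ann. Inst. Fourier 47 (1997), 859--884.

\bibitem{MV} N.~Martynchuk, S.~V\~u Ng\d{o}c, {\sl On the symplectic geometry of $A_k$ singularities}, arXiv:2305.01814.

\bibitem{N} A.~I.~Neishtadt, Thesis, 1989 (in Russian), Ch.~3, \S~7; cited after \cite{BC}.

\bibitem{NO} A.~Neishtadt, A.~Okunev, {\sl Averaging and passage through resonances in two--frequency systems near separatrices}, arXiv:2108.08540.

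\bibitem{S} D.~Shepard, {\sl A two--dimensional interpolation function for irregularly--spaced data}, Proc. 23rd ACM National Conference (1968), 517--524.

\bibitem{Y} Y.~Yomdin, {\sl Analytic reparametrization of semi--algebraic sets}, J. Complexity 24 (2008), 54--76.

\end{thebibliography}

\end{document}
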